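# Intersections of Galois conjugates of projective Reed–Muller codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit basis and a dimension formula for the intersection of any number of projective Reed–Muller codes and their Galois conjugates, over any finite field and in any projective dimension. This determines all relative, Hermitian and Galois hulls of these codes, and the dimensions of all their subfield subcodes. In the plane, we prove that the lower bound of Ruano and San-José for the Hermitian hull is always exact. We also decide which of the associated entanglement-assisted quantum codes are pure.

## 1. Introduction

Let $F=\mathbb F_q$ have characteristic $p$, let $N=q-1$, and fix $m\ge1$. Let $X\subset F^{m+1}$ be the set of vectors whose first nonzero coordinate is $1$. These are the standard representatives of $\mathbb P^m(F)$. Put $n=|X|$.

For $d\ge 1$, the projective Reed–Muller code $C_d\subset F^X$ consists of the restrictions to $X$ of the forms of degree $d$ in $x_0,\dots,x_m$. We set $C_0=0$ and write $\mathbf 1$ for the all-one vector. Sørensen [11] proved that, for $1\le e\le mN$,

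$$
C_e^\perp=\begin{cases}C_{mN-e}&\text{if }N\nmid e,\\ C_{mN-e}+F\mathbf 1&\text{if }N\mid e.\end{cases}\tag{1}
$$

A *twist* is a power $r$ of $p$ with $1\le r<q$. Raising every coordinate of a code $C$ to the power $r$ gives its conjugate $C^{(r)}$. The space $C_d\cap(C_e^\perp)^{(r)}$ is called

- the *relative hull* when $r=1$;
- a *Galois hull* when $d=e$;
- the *Euclidean hull* when $d=e$ and $r=1$;
- the *Hermitian hull* when $d=e$ and $r^2=q$.

### Previous results

**Relative hulls.** Ruano and San-José [7] found a basis of $C_d\cap C_e$ for $m=2$. This gives the relative hulls in the plane for $e\ne N$. For general $m$, the two codes are known to be nested when $d\equiv e \pmod N$ (see [7]).

**Euclidean hulls.** For general $m$, Kaplan and Kim [6] and Song and Luo [12] found the dimension of $C_d\cap C_d^\perp$ in several ranges of $d$, and [12] gives its minimum distance. In 2026, Song and Yue [13] completed the computation of this dimension for all $d$.

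**Hermitian hulls.** For $q=Q^2$, $m=2$ and $d<N$, the dimension is found in [7] when $d\le2(Q-1)$ or $(Q-1)\mid d$. For the other degrees, [7] gives a lower bound and reports that it is sharp in every case checked. For general $m$, a family of Hermitian self-orthogonal codes $C_d$ is given in [8].

**Subfield subcodes.** Gimenez, Ruano and San-José [5] found their dimensions for $m=2$. San-José [9] found them for general $m$ and particular degrees.

### New results

For an integer $z$, let $\langle z\rangle\in\{1,\dots,N\}$ be its residue modulo $N$. For a twist $r$ put $r^*=q/r$, so that $rr^*\equiv1\pmod N$. We write $\mathbb N=\{0,1,2,\dots\}$.

A *word* is a sequence $w=w_1\cdots w_\ell$ of letters from $\{0,\dots,N\}$ with $0\le\ell\le m$. The empty word is $\varnothing$. Define

$$
j(w)=m-\ell,\qquad |w|=\sum_i w_i,\qquad |w|_r=\sum_{w_i\neq0}\langle r^*w_i\rangle .
$$

Thus $|w|_1=|w|$ and $r|w|_r\equiv|w|\pmod N$.

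Fix degrees $d_1,\dots,d_k\ge0$ and twists $r_1,\dots,r_k$. Put $\mathbf N=(N,\dots,N)\in\mathbb Z^k$ and

$$
\omega(w)=(|w|_{r_1},\dots,|w|_{r_k}),\qquad Z(w)=\omega(w)+j(w)\mathbf N .
$$

A point $z\in\mathbb Z^k$ *has class* $\alpha\in\mathbb Z/N$ if $r_iz_i\equiv\alpha$ for all $i$. Let

$$
\Sigma=\{z\in\mathbb Z^k:\ z\text{ has a class, and }z_i\in d_i+N\mathbb N\text{ for some }i\}.
$$

Inequalities between points, strict or not, are required to hold in every coordinate. A *chain below* $Z$ is a sequence $Z\ge z^0>z^1>\cdots$ with all $z^i\in\Sigma$. A word $w$ is *free* if there is no chain of $j(w)+1$ points below $Z(w)$.

**Theorem 1.** The code $\bigcap_{i=1}^k C_{d_i}^{(r_i)}$ has the basis $\{\varphi_w: w\text{ free}\}$ defined by (4) and (6) below. In particular, its dimension is the number of free words.

In the main cases the chain condition can be solved in closed form. Let

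$$
\rho(t,\ell)=\sum_{0\le i\le t/q}(-1)^i\binom \ell i\binom{t-iq+\ell}{\ell}
$$

be the number of words of length $\ell$ with $|w|\le t$. This is the dimension of the affine Reed–Muller code of degree $t$ in $\ell$ variables, and it is $0$ for $t<0$.

**Theorem 2.** Let $d_1,\dots,d_k\ge1$, and let $s_0<s_1<\cdots$ be the elements of $\bigcup_i(d_i+N\mathbb N)$. Then

$$
\dim\,(C_{d_1}\cap\dots\cap C_{d_k})=\sum_{j=0}^m\rho(s_j-jN-1,\ m-j).
$$

This intersection has the same minimum distance as $C_{\min d_i}$.

**Theorem 3.** Let $r$ be a twist and put $I_r(d,e)=\dim(C_d\cap C_e^{(r)})$ for $d,e\ge0$. For a word $w$ write $x=d-|w|$ and $y=e-|w|_r$.

**(a)** If $d\equiv re\pmod N$, then $I_r(d,e)$ is the number of words with $x,y>0$.

**(b)** If $d\not\equiv re \pmod N$, then $I_r(d,e)$ is the number of words with $x,y>0$ and

$$
\lceil x/N\rceil+\lceil y/N\rceil+\theta\ \ge\ j(w)+2 .
$$

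Here $\theta=1$ if both $\langle ry\rangle<\langle x\rangle$ and $\langle r^*x\rangle<\langle y\rangle$, and $\theta=0$ otherwise.

**(c)** For all $1\le d,e\le mN$,

$$
\dim\big(C_d\cap(C_e^\perp)^{(r)}\big)=I_r(d,mN-e)+
\begin{cases}1&\text{if }N\mid e,\ N\nmid d\text{ and }d>e,\\0&\text{otherwise.}\end{cases}
$$

**Theorem 4.** Let $q=Q^2$, $m=2$ and $1\le d<N$. The lower bound of [7] for the dimension of the Hermitian hull $H$ of $C_d$ is an equality. Explicitly, write $d=a+Qb$ with $0\le a,b<Q$, and put $g=a+b-(Q-1)$. Then

$$
\dim C_d-\dim H=\binom b2^2+
\begin{cases}
b^2+1&\text{if }g<0,\\
0&\text{if }g=0,\\
b^2+1+g\,(2b^2-bg-b+g+2)&\text{if }g>0.
\end{cases}
$$

Section 6 treats subfield subcodes and quantum codes.

The main theorem of [7] concerns the case $m=k=2$, $r_1=r_2=1$ of Theorem 1. The dimension results of [6, 12, 13] concern the case $r=1$, $d=e$ of Theorem 3(c). To the best of our knowledge, the theorems are new outside the special cases listed above.

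As in [7], we expand all the codes in one basis of $F^X$. The new point is to choose this basis so that the resulting linear equations are indexed by a forest, on which they can be solved exactly.

## 2. Bases indexed by words

Let $X_\ell\subset X$ consist of the points whose first nonzero coordinate is $x_{m-\ell}$, so that $X_\ell\cong F^\ell$. For a word $w$ of length $\ell$, put

$$x^w=x_{m-\ell+1}^{w_1}\cdots x_m^{w_\ell}.$$

Let $\varepsilon_w$ be the function equal to $x^w$ on $X_\ell$ and to $0$ elsewhere. The $\varepsilon_w$ form a basis of $F^X$. We write $c_w(\varphi)$ for the coordinates of $\varphi$ in this basis.

For $\alpha\in\mathbb Z/N$, let $\alpha*w$ be the sequence obtained by putting the letter $\langle\alpha-|w|\rangle$ in front of $w$. The *$\alpha$-children* of $w$ are the words

$$0^i(\alpha*w),\qquad 0\le i<j(w),$$

where $0^i$ denotes $i$ zeros.

A word $v$ with a nonzero letter is an $\alpha$-child of $w$ for exactly one pair $(\alpha,w)$. Indeed, $\alpha\equiv|v|$, and $w$ is the part of $v$ after its first nonzero letter. The words $0^\ell$ are not children. So the words form a forest with roots $0^\ell$, $0\le \ell\le m$.

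Define

$$
\mu^\alpha_w=\varepsilon_w+\sum_{v\text{ an }\alpha\text{-child of }w}\varepsilon_v .
$$

For fixed $\alpha$, this change of basis is unitriangular with respect to length, so the $\mu_w^\alpha$ form a basis of $F^X$. The coordinates $c^\alpha_w(\varphi)$ in this basis satisfy

$$
c_v(\varphi)=\begin{cases}c_v^\alpha(\varphi)+c_w^\alpha(\varphi)&\text{if }v\text{ is an }\alpha\text{-child of }w,\\ c^\alpha_v(\varphi)&\text{if }v\text{ is not an }\alpha\text{-child of any word.}\end{cases}\tag{2}
$$

For $r=1$, the next lemma is the usual basis of projectively reduced monomials [1].

**Lemma 5.** The code $C_d^{(r)}$ has basis $\{\mu_w^{rd}:|w|_r<d\}$.

*Proof.* The case $d=0$ is trivial, so let $d\ge1$. Let $w$ have length $\ell$, and let $a\ge1$ satisfy $a+|w|\equiv d\pmod N$. The monomial $x_{m-\ell}^ax^w$ vanishes on $X_{\ell'}$ for $\ell'<\ell$. It equals $x^w$ on $X_\ell$, and it equals $x^{0^i\langle a\rangle w}$ on $X_{\ell+1+i}$. So it restricts to $\mu^d_w$.

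If $|w|<d$, taking $a=d-|w|$ shows that $\mu_w^d\in C_d$. Conversely, take a monomial of degree $d$, and replace each positive exponent $t$ after the first one by $\langle t\rangle$. This does not change the function, and it gives a monomial of the above form with $|w|<d$. This proves the case $r=1$.

For general $r$, let $\sigma$ be the permutation of the letters with $\sigma 0=0$ and $\sigma t=\langle rt\rangle$ for $t>0$. Apply it to words letter by letter. Then $(\mu_w^d)^r=\mu^{rd}_{\sigma w}$ and $|\sigma w|_r=|w|$, and the lemma follows. ∎

**Lemma 6.** Suppose that $c_\varnothing(\varphi)\ne0$, and that $c_v(\varphi)=0$ whenever $v$ is an $\alpha$-child of some word. Then $\varphi$ does not lie in any sum of codes $C_e^{(r)}$ with $0\le e\le mN$ and $re\equiv\alpha$. This applies to $\mathbf 1=\sum_{\ell}\varepsilon_{0^\ell}$ for every $\alpha$.

*Proof.* Start from $\varnothing$ and apply $w\mapsto\alpha*w$ exactly $m$ times. This ends at the word $v=N\cdots N\langle\alpha\rangle$. By (2), each step multiplies $c^\alpha_w(\varphi)$ by $-1$, so $c_v^\alpha(\varphi)\ne0$. But $|v|_r=(m-1)N+\langle e\rangle\ge e$. By Lemma 5, $c^\alpha_v$ vanishes on each of the codes in question. ∎

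## 3. Proof of Theorem 1

For $\alpha\in\mathbb Z/N$, let $V_\alpha$ be the intersection of those $C_{d_i}^{(r_i)}$ for which $r_id_i\equiv\alpha$. If there are none, let $V_\alpha=F^X$. We must compute $\bigcap_\alpha V_\alpha$. By Lemma 5, $V_\alpha$ has basis $\{\mu_w^\alpha:w\in D_\alpha\}$, where

$$
D_\alpha=\{w:\ |w|_{r_i}<d_i\text{ for all }i\text{ with }r_id_i\equiv\alpha\}.
$$

We use the following immediate facts about classes.

- Points of the same class are congruent modulo $N$ in every coordinate. Points of different classes are incongruent, hence different, in every coordinate.
- A point $z$ of class $\alpha$ lies in $\Sigma$ if and only if $z_i\ge d_i$ for some $i$ with $r_id_i\equiv\alpha$. So if $z\in\Sigma$ and $z'\ge z$ has the same class, then $z'\in\Sigma$.
- For each $Z\in\mathbb Z^k$ there is a greatest point $\lfloor Z\rfloor_\alpha\le Z$ of class $\alpha$. It is the only point $z$ of class $\alpha$ with $Z-\mathbf N<z\le Z$.

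Call $w$ *$\alpha$-blocked* if there is a chain of $j(w)+1$ points below $Z(w)$ whose largest point has class $\alpha$. A word is free exactly when it is $\alpha$-blocked for no $\alpha$.

**Lemma 7.** A word $w$ is $\alpha$-blocked if and only if at least one of the following holds:

1. $w\notin D_\alpha$;
2. some $\alpha$-child of $w$ is both $\alpha$-blocked and $\beta$-blocked for some $\beta\ne\alpha$.

*Proof.* Put $j=j(w)$ and $P=\lfloor Z(w)\rfloor_\alpha$, so that $P-j\mathbf N=\lfloor\omega(w)\rfloor_\alpha$. The point $\omega(\alpha*w)$ has class $\alpha$, and it exceeds $\omega(w)$ by between $1$ and $N$ in each coordinate. It therefore equals $\lfloor\omega(w)\rfloor_\alpha+\mathbf N$. Together with the facts above, this gives

$$
w\notin D_\alpha\iff P-j\mathbf N\in\Sigma,\qquad\qquad Z\big(0^i(\alpha*w)\big)=P-i\mathbf N.\tag{3}
$$

If condition 1 holds, the chain $P>P-\mathbf N>\dots>P-j\mathbf N$ shows that $w$ is $\alpha$-blocked.

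Suppose that condition 2 holds for $v=0^i(\alpha*w)$. Since $v$ is $\alpha$-blocked, the point $Z(v)=P-i\mathbf N$ of class $\alpha$ lies in $\Sigma$. Since $v$ is $\beta$-blocked, there is a chain of $j-i$ points below $Z(v)$ whose largest point has class $\beta$. That point is strictly smaller than $Z(v)$. Putting $P,\dots,P-i\mathbf N$ in front gives a chain of $j+1$ points, so $w$ is $\alpha$-blocked.

Conversely, let $z^0>\dots>z^j$ be a chain below $Z(w)$ with $z^0$ of class $\alpha$. Then $z^0\le P$. If all the points have class $\alpha$, then $z^j\le P-j\mathbf N$, and condition 1 holds by (3).

Otherwise, let $z^i$ be the first point whose class $\beta$ differs from $\alpha$. Then $1\le i\le j$ and $z^i<z^{i-1}\le P-(i-1)\mathbf N$. The child $v=\alpha*w$ has $Z(v)=P$ and $j(v)=j-1$. The chain $z^0>\dots>z^{j-1}$ shows that $v$ is $\alpha$-blocked. The chain

$$
z^i+(i-1)\mathbf N>\dots>z^i+\mathbf N>z^i>z^{i+1}>\dots>z^j
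$$

has $j$ points and lies below $P$, so $v$ is also $\beta$-blocked. ∎

### Construction of the basis

For each word $w$ that is not $\alpha$-blocked, define a function $u_w^\alpha$ by induction on $j(w)$:

$$
u^\alpha_w=\sum_{v\text{ an }\alpha\text{-child of }w}t_v,\qquad
t_v=\begin{cases}-u_v^\alpha&\text{if }v\text{ is not }\alpha\text{-blocked},\\[2pt]
\varepsilon_v+\sum_{\beta\ne\alpha}u_v^\beta&\text{if }v\text{ is }\alpha\text{-blocked}.\end{cases}\tag{4}
$$

The sum is empty when $j(w)=0$. In the second case, Lemma 7 shows that $v$ is not $\beta$-blocked for any $\beta\neq\alpha$, so every term is defined. We claim that

$$
\varepsilon_w+u_w^\alpha\in V_\alpha\qquad\text{and}\qquad u_w^\alpha\in V_\beta\ \text{ for all }\beta\ne\alpha.\tag{5}
$$

Assume (5) for all longer words and all classes. In both cases of (4), it follows that $t_v\in V_\beta$ for all $\beta\ne\alpha$, and that $t_v-\varepsilon_v\in V_\alpha$. The first fact gives the second half of (5). Since $w\in D_\alpha$ by Lemma 7, the second fact gives

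$$\varepsilon_w+u_w^\alpha=\mu_w^\alpha+\sum_v(t_v-\varepsilon_v)\in V_\alpha .$$

This proves (5).

For a free word $w$, put

$$
\varphi_w=\varepsilon_w+\sum_{\alpha\in\mathbb Z/N}u_w^\alpha.\tag{6}
$$

By (5), $\varphi_w$ lies in every $V_\alpha$. The difference $\varphi_w-\varepsilon_w$ involves only words longer than $w$, so the $\varphi_w$ are linearly independent.

### The upper bound

The next lemma is stated in a form that will also handle the vector $\mathbf 1$ in (1).

**Lemma 8.** Let $\psi^\alpha\in V_\alpha$ for each $\alpha\in\mathbb Z/N$. Suppose that $c_v(\psi^\alpha)$ is independent of $\alpha$ for each word $v$ with a nonzero letter. If $c_w^\alpha(\psi^\alpha)\ne0$, then $w$ is not $\alpha$-blocked.

*Proof.* We use induction on $j(w)$, for all classes at once. Since $\psi^\alpha\in V_\alpha$, we have $w\in D_\alpha$. Let $v$ be an $\alpha$-blocked $\alpha$-child of $w$. By induction, $c^\alpha_v(\psi^\alpha)=0$. For every $\beta\ne\alpha$, (2) gives

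$$
c_v^\beta(\psi^\beta)=c_v(\psi^\beta)=c_v(\psi^\alpha)=c_w^\alpha(\psi^\alpha)\ne0 .
$$

By induction, $v$ is not $\beta$-blocked. So neither condition of Lemma 7 holds. ∎

Now let $0\ne\varphi\in\bigcap_\alpha V_\alpha$, and let $w$ be a shortest word with $c_w(\varphi)\ne0$. By unitriangularity, $c^\alpha_w(\varphi)=c_w(\varphi)\neq 0$ for all $\alpha$. Lemma 8, with every $\psi^\alpha=\varphi$, shows that $w$ is free.

Hence the map $\varphi\mapsto(c_w(\varphi))_{w\text{ free}}$ is injective on $\bigcap_\alpha V_\alpha$. The dimension is therefore at most the number of free words, and the $\varphi_w$ form a basis. This proves Theorem 1. ∎

**Example.** Take $q=4$, $m=2$ and the codes $C_4$, $C_5$. The construction gives $\varphi_\varnothing=\varepsilon_\varnothing+\varepsilon_2+\varepsilon_{22}-\varepsilon_{31}$. This is the restriction to $X$ of both

$$x_2^4-x_1^3x_2-x_0^3x_2+x_1^2x_2^2\qquad\text{and}\qquad x_2^5-x_0^3x_2^2+x_0x_1^2x_2^2-x_0x_1^3x_2 .$$

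## 4. Proofs of Theorems 2 and 3

### Proof of Theorem 2

All twists are $1$, so $Z(w)=(t,\dots,t)$ with $t=|w|+j(w)N$. Let $S=\{s_0,s_1,\dots\}$.

If $s\in S$, then $(s,\dots,s)\in\Sigma$. Conversely, the coordinates of a point of $\Sigma$ are congruent modulo $N$, so its largest coordinate lies in $S$. The largest coordinate strictly decreases along a chain. So a longest chain below $Z(w)$ has exactly $\#\{s\in S:s\le t\}$ points.

Thus a word of length $m-j$ is free if and only if $|w|+jN<s_j$. Theorem 1 gives the dimension formula.

Let $d=\min d_i$. The intersection lies in $C_d$, and it contains $\varepsilon_w$ for all $w$ of length $m$ with $|w|<d$. These functions span the affine Reed–Muller code of degree $d-1$ on $X_m$, extended by zeros. That code has the same minimum distance as $C_d$ [11, 4]. ∎

### Proof of Theorem 3(a) and (b)

Part (a) follows directly from Lemma 5, since both codes are spanned by subsets of the same basis.

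For (b), apply Theorem 1 to the pairs $(d_1,r_1)=(d,1)$ and $(d_2,r_2)=(e,r)$. Let $\alpha\equiv d$ and $\beta\equiv re$, so $\alpha\ne\beta$. The set $\Sigma$ consists of the points of class $\alpha$ with $z_1\ge d$ and the points of class $\beta$ with $z_2\ge e$.

Fix $w$, and put $j=j(w)$ and $Z=Z(w)=(d-x+jN,\ e-y+jN)$. Then

$$
\begin{aligned}
P&:=\lfloor Z\rfloor_\alpha=Z-\mathbf N+(\langle x\rangle,\langle r^*x\rangle),\\
P'&:=\lfloor Z\rfloor_\beta=Z-\mathbf N+(\langle ry\rangle,\langle y\rangle).
\end{aligned}
$$

So $\theta=1$ exactly when $P_1>P'_1$ and $P'_2>P_2$.

Let $A$ be the number of elements of $d+N\mathbb N$ that are at most $Z_1$. Let $B$ be the number of elements of $e+N\mathbb N$ that are at most $Z_2$. Then

$$
A=\max(0,\ j+1-\lceil x/N\rceil),\qquad B=\max(0,\ j+1-\lceil y/N\rceil).
$$

Let $\lambda$ be the largest size of a chain below $Z$. Such a chain has at most $A$ points of class $\alpha$ and at most $B$ points of class $\beta$. The points $P-i\mathbf N$ with $0\le i<A$ form a chain, and so do the points $P'-i\mathbf N$ with $0\le i<B$. Therefore

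$$\max(A,B)\le\lambda\le A+B.$$

We claim that $\lambda=A+B-\theta$ when $A,B>0$. Put $R=\lfloor P\rfloor_\beta$, and consider the decreasing sequence

$$
P>R>P-\mathbf N>R-\mathbf N>\cdots.\tag{7}
$$

We have $R_2=P'_2$ if $P'_2<P_2$, and $R_2=P'_2-N$ otherwise. Accordingly, either $A+B$ or $A+B-1$ terms of (7) lie in $\Sigma$, and they form a chain starting at $P$. Symmetrically, there is a chain of $A+B$ points if $P_1<P'_1$. Hence $\lambda\ge A+B-\theta$.

A chain of $A+B$ points must contain a point $z$ of class $\alpha$ with $z_1=P_1$, and a point $z'$ of class $\beta$ with $z'_2=P'_2$. If $\theta=1$, then $z_1>P_1'\ge z'_1$ and $z'_2>P_2\ge z_2$. This is impossible for two points of a chain, and the claim follows.

The word $w$ is free if and only if $\lambda\le j$. This forces $A,B\le j$, which is equivalent to $x,y>0$. Assume $x,y>0$. If $A=0$ or $B=0$, then $w$ is free and the inequality in (b) holds. If $A,B>0$, then $A+B-\theta\le j$ is exactly the inequality in (b). ∎

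### Proof of Theorem 3(c)

Put $f=mN-e$. If $N\nmid e$, the result follows from (1).

Let $N\mid e$. Then $(C_e^\perp)^{(r)}=C_f^{(r)}+F\mathbf 1$, and $\mathbf 1\notin C_f^{(r)}$ by Lemma 6. So the required dimension is $I_r(d,f)+1$ if $\mathbf 1\in C_d+C_f^{(r)}$, and $I_r(d,f)$ otherwise. If $N\mid d$, Lemma 6 excludes the first alternative.

Assume now that $N\nmid d$. Use Section 3 with the pairs $(d,1)$ and $(f,r)$, and let $\alpha\equiv d$. Then $V_\alpha=C_d$ and $V_0=C_f^{(r)}$. We show that

$$\mathbf 1\in V_\alpha+V_0\iff\varnothing\text{ is not }\alpha\text{-blocked}.$$

The point $Z(\varnothing)=m\mathbf N$ has class $0$ and lies in $\Sigma$. It can be put in front of any chain below it that starts in class $\alpha$. In particular, if $\varnothing$ is $\alpha$-blocked, then it is also $0$-blocked.

Suppose that $\mathbf 1=\psi^\alpha-\psi^0$ with $\psi^\alpha\in V_\alpha$ and $\psi^0\in V_0$. Put $\psi^\gamma=\psi^\alpha$ for the other classes $\gamma$. The hypothesis of Lemma 8 holds, and $c^\alpha_\varnothing(\psi^\alpha)-c^0_\varnothing(\psi^0)=1$. So $\varnothing$ is not both $\alpha$-blocked and $0$-blocked. Hence it is not $\alpha$-blocked.

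Conversely, suppose that $\varnothing$ is not $\alpha$-blocked. Then no word $0^\ell$ is $\alpha$-blocked: a blocking chain with largest point $z$ would extend, by $z+\mathbf N,\dots,z+\ell\mathbf N$, to a blocking chain for $\varnothing$. By (5), the function

$$
\mathbf 1+\sum_{\ell=0}^m u^\alpha_{0^\ell}
$$

lies in $V_\alpha$ and in $\mathbf 1+V_0$. This proves the equivalence, and it also exhibits the additional basis vector of the hull.

For $w=\varnothing$, the numbers in the proof of (b) are $A=m+1-\lceil d/N\rceil$ and $B=e/N+1$. Both are positive. A longest chain below $m\mathbf N$ starting in class $\alpha$ has at least $A+B-1$ points, by (7). It has no more, because $m\mathbf N$ can be put in front of it. So $\varnothing$ is not $\alpha$-blocked if and only if $A+B-1\le m$, which is equivalent to $d>e$. ∎

## 5. Proof of Theorem 4

By Theorem 3(c), $\dim H=I_Q(d,2N-d)$. Here $r=r^*=Q$, $x=d-|w|$ and $y=2N-d-|w|_Q$. By Lemma 5, $\dim C_d-\dim H$ is the number of *bad* words, meaning words with $x>0$ that are not counted in Theorem 3.

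Case (a) of Theorem 3 occurs when $(Q-1)\mid d$. Since $1\le d<N$, this means $g=0$.

A letter $t=t_0+Qt_1$, written in base $Q$, has $t':=|t|_Q=t_1+Qt_0$. Put

$$f=Q-1-a=b-g,\qquad h=Q-1-b=a-g,$$

so that $N-d=f+Qh$.

### The empty word

If $g=0$, the empty word is counted. If $g\ne0$, it is counted only if $\theta=1$. This would require both $N-d'<d$ and $d'<N-d$, which is impossible. So the empty word is bad exactly when $g\ne0$.

### Exactness of the bound in [7]

Let $g\ne0$. Words of length one always have $y>0$. The words counted by Theorem 3(b) are therefore:

- the words of length two with $x,y>0$;
- the letters $t<d$ with $y>N$;
- the letters $t<d$ with $N\ge y>\langle Qx\rangle$ and $x>\langle Qy\rangle$.

These are exactly the conditions defining the sets $U$, $V$ and $W$ in [7, §3.2], where $t$ is called $a_2$. So the lower bound $|U|+|V|+|W|$ of [7] is exact, and the independent set $U\cup V\cup W$ found there is a basis.

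### Bad words of length one

There are none if $g=0$, so let $g\ne0$. A bad letter satisfies $t<d$ and $y\le N$. In digits, these conditions read

$$
\big(t_1<b,\ \text{ or }\ t_1=b\text{ and }t_0<a\big)\quad\text{and}\quad\big(t_0>h,\ \text{ or }\ t_0=h\text{ and }t_1\ge f\big).
$$

There are $b^2$ solutions with $t_1<b$ and $t_0>h$. If $g<0$, there are no others. If $g>0$, there are $g$ more with $t_1=b$ and $h\le t_0<a$, and $g$ more with $t_0=h$ and $f\le t_1<b$.

We must remove the solutions with $\theta=1$. Put $\gamma=\langle(Q+1)g\rangle$, so $1\le\gamma<N$. Modulo $N$ we have $Qy\equiv x-\gamma$ and $Qx\equiv y+\gamma$. Since $1\le x,y\le N$, it follows that $\theta=1$ if and only if $x>\gamma$ and $y>N-\gamma$.

If $g<0$, then $\gamma=(Q+1)(a+b)\ge d\ge x$, so $\theta=0$.

If $g>0$, then $\gamma=(Q+1)g$. The letters to be removed are those with

$$t<h+Qf\qquad\text{and}\qquad f+Qh\le t'<b+Qa.$$

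These conditions say that $0\le t_1<f$ and $h<t_0\le a$, which gives $fg$ letters.

So the number of bad letters is $b^2$ if $g<0$, and $b^2+2g-fg$ if $g>0$.

### Bad words of length two

Let $u$ be the sum of the two low digits and $v$ the sum of the two high digits. The word is bad exactly when

$$u+Qv<d\qquad\text{and}\qquad Qu+v\ge2N-d.$$

Since $d<N$, these force in turn $v\le Q-1$, then $u\ge Q$, then $v\le Q-2$. Put $s=2Q-1-u$ and $t=v+1$. Then $1\le s,t\le Q-1$, and exactly $st$ words have the digit sums $(u,v)$.

The two inequalities become $Q(t-b)<s-f$ and $Q(s-b)\le t-f$. Equivalently,

$$
\big(t<b,\ \text{ or }\ t=b\text{ and }s>f\big)\quad\text{and}\quad\big(s<b,\ \text{ or }\ s=b\text{ and }t\ge f\big).
$$

The pairs with $s,t<b$ contribute $\binom b2^2$. If $g\le0$, there are no other pairs. If $g>0$, the other pairs contribute

$$
b\sum_{s=f+1}^b s+b\sum_{t=f}^{b-1}t=b(b^2-f^2).
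$$

Adding the counts for the three lengths and substituting $f=b-g$ gives the formula. ∎

For $Q=3$ and $d=7$, the formula gives $\dim H=36-13=23$. This agrees with the Magma computation reported in [7].

## 6. Applications

### Subfield subcodes

**Corollary 9.** Let $q=Q^k$. For all $m,d\ge1$, the $\mathbb F_Q$-dimension of $C_d\cap\mathbb F_Q^X$ is the number of free words for the data $d_i=d$ and $r_i=Q^{i-1}$, $1\le i\le k$. For $k=2$, it is the number $I_Q(d,d)$ given by Theorem 3.

*Proof.* The code $\bigcap_i C_d^{(Q^{i-1})}$ has the same subfield subcode as $C_d$, and it is stable under $\mathrm{Gal}(F/\mathbb F_Q)$. Its reduced row echelon generator matrix is therefore fixed by this group, so it has entries in $\mathbb F_Q$. Hence the $F$-dimension of this code equals the $\mathbb F_Q$-dimension of its subfield subcode (a standard argument, cf. [10]). Now apply Theorem 1. ∎

### Quantum codes

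Write $\operatorname{wt}$ for the least weight of a nonzero vector in a set. We use the following constructions from [2, 3], as stated in [7].

- Two codes $C,C'\subset F^n$ give an asymmetric entanglement-assisted code $[[n,\kappa,\delta_z/\delta_x;c]]_q$. Its parameters are $c=\dim C-\dim(C\cap C'^\perp)$, $\kappa=n-\dim C-\dim C'+c$, $\delta_z=\operatorname{wt}(C^\perp\setminus C')$ and $\delta_x=\operatorname{wt}(C'^\perp\setminus C)$.
- If $q=Q^2$, one code $C$ gives a code $[[n,\kappa,\delta;c]]_Q$. Here $c$ is the codimension in $C$ of its Hermitian hull, $\kappa=n-2\dim C+c$, and $\delta=\operatorname{wt}(C^\perp\setminus C^{(Q)})$.

The quantum code is *pure* if its distances equal the minimum distances of the corresponding dual codes. Theorem 3 gives $c$ and $\kappa$ for all projective Reed–Muller codes. The next result decides purity, which was proved in [7] for the Euclidean construction with $m=2$ and degrees not divisible by $N$.

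**Theorem 10.** Let $1\le d,e\le mN$, let $r$ be a twist, and put $f=mN-d$.

**(a)** If $N\mid d$, or if $f\not\equiv re\pmod N$, then $C_d^\perp$ has a minimum weight codeword outside $C_e^{(r)}$.

**(b)** Otherwise, write $f-1=tN+s$ with $0\le s<N$. Then $C_d^\perp$ has such a codeword if and only if
$$tN+\max_{0\le i\le s}|i|_r\ \ge\ e .$$

*Proof.* First let $N\mid d$, and write $f=hN$. By (1), a nonzero codeword of $C_d^\perp$ is the restriction of a polynomial function on $F^{m+1}$ that has degree at most $hN$ and is invariant under nonzero scalars. By the minimum distance of affine Reed–Muller codes, this function is nonzero at no fewer than $q^{m+1-h}$ points. So the codeword has weight at least $(q^{m+1-h}-1)/N$.

This weight is attained by the indicator $\prod_{i=1}^h(1-L_i^N)$ of any projective subspace $L_1=\dots=L_h=0$ of codimension $h$. These indicators lie in $C_f+F\mathbf 1$, since $C_{iN}\subset C_{hN}$ for $i\le h$ by Lemma 5. The number of such subspaces through a point is a Gaussian binomial coefficient, which is $1$ modulo $p$. So the indicators sum to $\mathbf 1$. By Lemma 6, one of them lies outside $C_e^{(r)}$.

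Now let $N\nmid d$. Then $C_d^\perp=C_f$, and we write $f-1=tN+s$ with $0\le s<N$. Identify $F^X$ with the space of functions on $F^{m+1}\setminus\{0\}$ that satisfy $\varphi(\xi x)=\xi^f\varphi(x)$ for all $\xi\in F^\times$. The group $G=\mathrm{GL}_{m+1}(F)$ acts on this space, preserving weights and preserving $C_f$.

We use Rolland's classification, in the form proved by Ghorpade and Ludhani [4, §4]. It states that the minimum weight codewords of $C_f$ are exactly the $G$-images of the functions

$$
x_0\prod_{i=1}^t(x_0^N-x_i^N)\prod_{i=1}^s(x_{t+1}-\xi_ix_0),\qquad \xi_1,\dots,\xi_s\in F\text{ distinct}.\tag{8}
$$

Let $M$ be the span of the minimum weight codewords. We must decide whether $M\subset C_e^{(r)}$.

Suppose that $f\not\equiv re$. By (8), the functions in $M$ supported on $X_m$ form a nonzero space. The translations of $X_m\cong F^m$ form a $p$-subgroup of $G$ that preserves this space, so they fix a nonzero vector in it. Such a vector is constant on $X_m$, so it is a multiple of $x_0^f$. Since $M$ is $G$-stable, it also contains $x_m^f=\mu_\varnothing^f$. By Lemma 6 with $\alpha\equiv re$, this function is not in $C_e^{(r)}$. This completes the proof of (a).

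Suppose that $f\equiv re$. The $r$-th powers of forms of degree $e$ then have the required homogeneity, so $C_e^{(r)}$ is $G$-stable. Hence it contains $M$ if and only if it contains all the functions (8).

By Lagrange interpolation, the functions (8) span the space of functions that vanish off $X_m$ and equal
$$\prod_{i=1}^t(1-x_i^N)\,g(x_{t+1})$$
on $X_m$, for a polynomial $g$ of degree at most $s$. For words of length $m$ we have $\varepsilon_w=\mu_w^{re}$. By Lemma 5, this space lies in $C_e^{(r)}$ if and only if $tN+|i|_r<e$ for all $0\le i\le s$. This proves (b). ∎

**Corollary 11.** Consider the quantum codes above that are built from projective Reed–Muller codes and have $\kappa>0$.

1. Every code from the Euclidean construction is pure.
2. For $q=Q^2$, the Hermitian code of $C_d$ is impure if and only if $(Q-1)\mid d$, $N\nmid d$ and $tN+\max_{0\le i\le s}|i|_Q<d$, where $mN-d-1=tN+s$ with $0\le s<N$.

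*Proof.* For $r=1$, the condition in Theorem 10(b) is $f>e$. If it fails, then $C_d^\perp=C_f\subset C_e$, which gives $\kappa=0$. Applying this to $(d,e)$ and to $(e,d)$ proves statement 1. For statement 2, take $e=d$ and $r=Q$, and note that $mN-d\equiv Qd\pmod N$ if and only if $(Q-1)\mid d$. ∎

Impure codes do occur. Take $q=4$, $m=3$ and $d=5$. There are $35$ words with $|w|_2<4$, and among them only $222$ has $|w|\ge5$. So $\dim C_5=85-35=50$, and by Theorem 3 the Hermitian hull has dimension $34$. We obtain a code $[[85,1,\delta;16]]_2$, and Corollary 11 gives $\delta>16=\operatorname{wt}(C_5^\perp)$.

We do not determine the exact value of $\delta$ in the impure cases, nor the minimum distances of the twisted intersections.
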